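\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue!50!black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short Proofs for Pareto Optimality under Loss-Based Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
A reward model fitted to pairwise comparisons can reverse a comparison on which all voters agree, and so violate Pareto optimality (PO). Hollender and Kraiczy (2026) proved that this happens for polynomial rewards of any fixed degree and for one-hidden-layer ReLU networks with suitably bounded parameters. They also proved that linear rewards satisfy PO when comparisons have equal lengths and uniformly distributed directions.

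We give short, self-contained proofs of all three theorems. Both impossibility results come from one explicit instance, in which a candidate wins $8$ of its $15$ comparisons against five near-copies while losing unanimously to one of them. It has $d+6$ candidates for polynomials of degree $d$, and six for networks of any width and any parameter bound. The positive result comes from one reflection of the sphere. The network argument also applies at every depth, as Hollender and Kraiczy conjectured.
\par}

\tableofcontents

\section{Introduction}

The reward models used in alignment are trained by penalizing disagreement with a list of pairwise judgments \citep{christiano2017}. The judgments may come from people or from written principles \citep{bai2022}. Once each judge is regarded as a voter, training becomes a voting rule, and one can ask which axioms it obeys. One of the weakest is Pareto optimality (PO): a response that every judge prefers to another should get the larger reward.

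\citet{ge2024} found that PO fails when voters and rewards are linear in a fixed embedding. \citet{hk2026} showed that polynomials and shallow multilayer perceptrons (MLPs) do not repair the failure, but that uniform comparison data does. Their impossibility proofs work by identifying the optimal reward function in a limiting instance. They first determine the order of the unrestricted optimal rewards, and then use these values to position the candidates. For degree $d$, they place $d(d+1)+2$ candidates so that the optimal polynomial must be a particular linear function. For width $d$, they place $\Theta(d^3)$ candidates so that all hinge lines of an optimal network must be parallel. A violation of PO, however, concerns the sign of a single reward difference. This suggests the following question.

\begin{center}
\itshape Can we find that sign without finding the optimal reward?
\end{center}

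\subsection{Our Contribution}

We can, in all three settings. Each theorem is proved at its original strength or better, using only calculus, polynomial interpolation and compactness.

\begin{enumerate}
\item \textbf{Polynomial rewards.} Theorem~\ref{thm:poly} is Theorem~1 of \citet{hk2026}, with $d+6$ candidates and without strict convexity. The positions are explicit and, apart from one small parameter, independent of the loss. The sign is read off from two partial derivatives.

\item \textbf{MLP rewards.} Theorem~\ref{thm:mlp} is their Theorem~3, with six candidates and with \emph{every} parameter bound in place of a suitably chosen one. The proof never looks at hinge lines. It therefore extends to any continuous model with a compact parameter set (Theorem~\ref{thm:compact}), which confirms their conjecture for deep MLPs.

\item \textbf{Uniform data.} Theorem~\ref{thm:uniform} is their Theorem~4, with a stronger form of PO. Pairing each comparison with its mirror image gives the sign of one directional derivative. Their Theorem~5, on the failure of majority consistency for uniform data, follows at once (Corollary~\ref{cor:pmc}).
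\end{enumerate}

\subsection{Related Work}

The closest work is that of \citet{hk2026}, whose proofs are the only earlier ones we know for these theorems. We keep their three voters. We also keep the device, due to \citet{ge2024}, of letting nearby candidates coincide and then appealing to continuity; Lemma~\ref{lem:limit} is the case of the maximum theorem \citep{berge1997} that this requires. A precursor of our network argument is the example in Section~3 of \citet{hk2026}, where a norm constraint makes a linear reward violate PO. Our new ingredient is to let the violation occur between a candidate and a \emph{distant cluster}. In the earlier constructions it occurs between two near-copies, which makes it necessary to control the gradient of the optimal reward.

The sensitivity of Bradley--Terry training to near-copies is studied by \citet{procaccia2025}. \citet{noothigattu2020} prove PO for unrestricted rewards, and comparing the optimality conditions of two candidates, as we do in Claim~\ref{clm:sign}, is a standard step in that setting. The pairing in Section~\ref{sec:uniform} is the one behind two-point symmetrization \citep{baernstein1976}. That convex losses recover a single underlying direction from symmetric data goes back at least to \citet{li1989}. \citet{nasipuri2026} enforce the axioms by adding slack to a linear reward, and \citet{halpern2026} survey the area.

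\section{Preliminaries}

\paragraph{Model.} We use the model of \citet{ge2024} and \citet{hk2026}. Candidates are points of $\R^D$. Voter $i\in[n]$ is a nonzero vector $v_i$, and $c\prec_i c'$ means $\inner{v_i}{c}<\inner{v_i}{c'}$. In our finite instances no voter has ties, and every voter reports on every pair.

\paragraph{Loss-based rules.} Given a loss $\ell\colon\R\to\R$ and a class of reward functions, a loss-based rule returns a member $r$ of the class that minimizes
\[
\Loss(r)=\sum_{i=1}^n\ \sum_{c\prec_i c'}\ell\bigl(r(c)-r(c')\bigr).
\]
\emph{Throughout, $\ell$ is convex, differentiable and bounded below, with $\ell'(0)>0$.} The loss $\ell(u)=\log(1+e^u)$ of \citet{bradley1952} is an example. Adding a constant to $\ell$ changes no minimizer, so we take $\ell\ge0$. The tangent line at $0$ then gives
\begin{equation}\label{eq:growth}
\ell(u)+\ell(-u)\ \ge\ \ell(|u|)\ \ge\ \ell'(0)\,|u|.
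\end{equation}

\paragraph{Axioms.} We consider two requirements on the returned reward $r$.

\begin{definition}[Pareto Optimality (PO)]
If $c\prec_i c'$ for every voter $i$, then $r(c)<r(c')$.
\end{definition}

\begin{definition}[Pairwise Majority Consistency (PMC)]
If the strict majority relation is a linear order of the candidates, then $r$ induces this order.
\end{definition}

In each counterexample we show that a minimizer exists and that \emph{every} minimizer violates the axioms. It is therefore irrelevant how a rule chooses among minimizers.

\section{A Violation from Five Near-Copies}\label{sec:instance}

\paragraph{The instance.} The voters are $v_1=v_2=(1,0)$ and $v_3=(0,1)$. For an integer $k\ge0$ and $0<\delta\le1/5$, the $k+6$ candidates are
\[
a_j=(-j,\,j)\quad(1\le j\le k),\qquad
b_i=(-i\delta,\,i\delta)\quad(0\le i\le4),\qquad
z=(-\delta/2,\,-1).
\]
We call the $a_j$ \emph{anchors} and the $b_i$ the \emph{cluster}; see Figure~\ref{fig:instance}. The rankings are
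\begin{align*}
v_1,v_2:&\qquad a_k\prec\dots\prec a_1\prec b_4\prec\dots\prec b_1\prec z\prec b_0,\\
v_3:&\qquad z\prec b_0\prec b_1\prec\dots\prec b_4\prec a_1\prec\dots\prec a_k.
\end{align*}
All voters prefer $b_0$ to $z$, and every other pair is split two to one. The first ranking is the majority order. Hence \emph{any reward with $r(z)>r(b_0)$ violates both PO and PMC}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.45,>=stealth]
\small
\draw[black!30] (-2.3,2.3)--(0.6,-0.6) node[right,black!60] {$x+y=0$};
\draw[black!30,dashed] (-0.06,-1)--(-0.06,0.06);
\foreach \i in {0,...,4} {\fill (-0.12*\i,0.12*\i) circle (0.03);}
\node[right] at (0.02,0.04) {$b_0$};
\node[left] at (-0.5,0.42) {$b_4$};
\fill (-1,1) circle (0.03) node[above right] {$a_1$};
\fill (-2,2) circle (0.03) node[above right] {$a_2$};
\fill (-0.06,-1) circle (0.03) node[left] {$z$};
\draw[->,thick,blue!65] (0.8,1)--(1.5,1) node[right] {$v_1,v_2$};
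\draw[->,thick,blue!65] (0.8,1)--(0.8,1.7) node[above] {$v_3$};
\end{tikzpicture}
\caption{The instance for $k=2$. Only $z$ lies off the line. As $\delta\to0$, the cluster shrinks to the origin while $z$ stays away from it.}
\label{fig:instance}
\end{figure}

\paragraph{The loss when the cluster is tied.} The pair $z,b_0$ costs $3\ell(r(z)-r(b_0))$. Any other pair, with $c$ below $c'$ in the majority order, costs $h(r(c)-r(c'))$, where
\[
h(u):=2\ell(u)+\ell(-u).
\]
Suppose that all five $b_i$ have reward $s$, that $z$ has reward $t$, and that $a_j$ has reward $r_j$. The total loss is then
\begin{equation}\label{eq:tied}
\sum_{1\le i<j\le k}h(r_j-r_i)+10h(0)+5H(s)+H(t)+\Phi(t-s),
\end{equation}
where
\[
H(u):=\sum_{j=1}^k h(r_j-u),\qquad
\Phi(u):=4h(-u)+3\ell(u)=8\ell(-u)+7\ell(u).
\]
The coefficients in $\Phi$ record that $z$ wins $8$ of its $15$ comparisons with the cluster. Both $H$ and $\Phi$ are convex and differentiable, and
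\begin{equation}\label{eq:phi}
\Phi'(u)\le\Phi'(0)=-\ell'(0)<0\qquad\text{for all }u\le0.
\end{equation}
So a model that cannot separate the cluster is pushed to put $z$ above all of it, including $b_0$.

\paragraph{Passing to the limit.} We also allow $\delta=0$, keeping the comparisons listed above. The whole cluster then sits at the origin, so \eqref{eq:tied} applies to every reward function. The next lemma takes us back to $\delta>0$.

\begin{lemma}\label{lem:limit}
Let $\Theta$ be a nonempty compact metric space, and let the rewards of the candidates depend continuously on $(\delta,\theta)\in[0,1/5]\times\Theta$. Suppose that for $\delta=0$, every $\theta$ minimizing the loss gives $z$ a higher reward than $b_0$. Then the same holds for all sufficiently small $\delta>0$.
\end{lemma}

\begin{proof}
Write $\Loss_\delta(\theta)$ for the loss. If the conclusion fails, there are $\delta_m\to0$ and minimizers $\theta_m$ of $\Loss_{\delta_m}$ that give $z$ at most the reward of $b_0$. Along a subsequence, $\theta_m\to\theta$. Taking limits in $\Loss_{\delta_m}(\theta_m)\le\Loss_{\delta_m}(\theta')$, for each $\theta'\in\Theta$, shows that $\theta$ minimizes $\Loss_0$. By continuity it gives $z$ at most the reward of $b_0$, a contradiction.
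\end{proof}

\section{Nonlinear Reward Functions}

It remains to see why a model cannot separate the cluster. For polynomials, the anchors prevent it. For networks, the parameter bound already does.

\subsection{Polynomial Reward Functions}

\begin{theorem}\label{thm:poly}
For every $d\ge1$, every loss-based rule over the polynomials of degree at most $d$ fails PO and PMC. There is a counterexample in $\R^2$ with $d+6$ candidates and the three voters $(1,0),(1,0),(0,1)$.\footnote{For $d=0$ all candidates are tied, so both axioms fail trivially. Since the voters have no ties, they can also be tilted into the open positive quadrant without changing any comparison.}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:poly}}

Use the instance with $k=d$ anchors. The loss ignores additive constants, so we consider only polynomials $p$ with $p(b_0)=0$.

\paragraph{Parameters.} Let $q(u):=p(-u,u)$, and put
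\[
\theta=(r_1,\dots,r_d,t):=\bigl(q(1),\dots,q(d),p(z)\bigr).
\]
Since $q(0)=0$ and $\deg q\le d$, Lagrange interpolation expresses $q$ as a linear function of $r_1,\dots,r_d$, and these values are arbitrary. So is $t$: the polynomial $q(y)+\lambda(x+y)$ restricts to $q$ on the line $x+y=0$, and takes any desired value at $z$ for a suitable $\lambda$. Thus the rule minimizes over all $\theta\in\R^{d+1}$. The rewards of $a_j$, $b_i$ and $z$ are $r_j$, $q(i\delta)$ and $t$, which are continuous in $(\delta,\theta)$.

\paragraph{Compactness.} The loss $K$ of $\theta=0$ does not depend on $\delta$. Applying \eqref{eq:growth} to the split pairs $\{a_j,b_0\}$ and $\{a_1,z\}$ gives
\[
\Loss_\delta(\theta)\ \ge\ \ell'(0)\bigl(|r_1|+\dots+|r_d|+|r_1-t|\bigr).
\]
Let $\Theta$ be the compact set on which the right-hand side is at most $K$. It contains $0$, and every point outside it has a larger loss than $0$. Hence, for every $\delta$, minimizers over $\R^{d+1}$ exist and are exactly the minimizers over $\Theta$.

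\begin{claim}\label{clm:sign}
For $\delta=0$, every minimizer has $t>0$.
\end{claim}

\begin{proof}
The loss is \eqref{eq:tied} with $s=0$. As \eqref{eq:tied} depends only on differences of rewards, a minimizer remains one when $s$ is allowed to vary too. The partial derivatives in $s$ and $t$ therefore vanish:
\[
5H'(s)=\Phi'(t-s)=-H'(t).
\]
If $t\le s$, the middle term is negative by \eqref{eq:phi}, so $H'(s)<0<H'(t)$. This is impossible, because $H'$ is nondecreasing.
\end{proof}

By Lemma~\ref{lem:limit}, for small $\delta>0$ every optimal polynomial has $p(z)>p(b_0)$. \qed

\subsection{MLP Reward Functions}

A one-hidden-layer ReLU network of width $d$ on $\R^2$ is a function
\[
f_\theta(c)=\beta+\sum_{i=1}^d\alpha_i\max\{0,\inner{w_i}{c}+\eta_i\},
\]
where $\theta\in\R^{4d+1}$ lists $\beta$ and all $\alpha_i,w_i,\eta_i$.

\begin{theorem}\label{thm:mlp}
For every $d\ge1$ and every $W>0$, every loss-based rule over these networks with parameters in $[-W,W]$ fails PO and PMC. There is a counterexample with six candidates and the three voters $(1,0),(1,0),(0,1)$.
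\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:mlp}}

Use the instance with no anchors, and let $\Theta=[-W,W]^{4d+1}$. The rewards are continuous in $(\delta,\theta)$, so minimizers exist. For $\delta=0$, the loss \eqref{eq:tied} is
\[
10h(0)+\Phi(u),\qquad\text{where }u=f_\theta(z)-f_\theta(b_0).
\]
By \eqref{eq:phi}, we have $\Phi(u)\ge\Phi(0)$ for $u\le0$, and $\Phi(u)<\Phi(0)$ for small $u>0$. A small positive value is available: for $0<\tau\le W$, the network $g(x,y)=\tau\max\{0,-\tau y\}$ is feasible and has $u=\tau^2$. Hence every minimizer has $u>0$. By Lemma~\ref{lem:limit}, for small $\delta>0$ every optimal network has $f_\theta(z)>f_\theta(b_0)$. \qed

\medskip
Apart from continuity, this proof used the architecture only to supply $g$. Any nonconstant function can play that role.

\begin{theorem}\label{thm:compact}
Let $D\ge2$, let $\Theta$ be a compact metric space, and let $(\theta,c)\mapsto f_\theta(c)$ be continuous on $\Theta\times\R^D$, with some $f_\theta$ nonconstant. Then every loss-based rule over $\{f_\theta:\theta\in\Theta\}$ fails PO and PMC on an instance with three voters and six candidates.
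\end{theorem}

\begin{proof}
Let $g$ be a nonconstant member of the class. Its image is a nondegenerate interval, so there are points $o\ne o'$ with $\Phi(g(o')-g(o))<\Phi(0)$. Choose affine coordinates in which $o=0$ and $o'=(0,-1,0,\dots,0)$, and place the instance with no anchors in the plane of the first two coordinates. The voters rank by these coordinates. They are linear voters in the original space, since an affine function orders points as its linear part does. Now repeat the proof of Theorem~\ref{thm:mlp} with this $g$.
\end{proof}

\citet[Section~6]{hk2026} conjectured that their impossibility extends to MLPs of any fixed depth and width, and to transformers of fixed architecture, under suitable parameter bounds. Theorem~\ref{thm:compact} proves this for MLPs with continuous activations, under every bound $W>0$. It also covers a transformer viewed as a function of a fixed-length array of embeddings in which the voters are linear, provided that its layers are continuous. Softmax attention and layer normalization with a positive stabilizing constant have this property.

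\section{Pareto Optimality from Uniform Data}\label{sec:uniform}

Now let rewards be linear, $r(c)=\inner{\theta}{c}$ with $\theta\in\R^D$. In the \emph{idealized data setting} of \citet{hk2026}, the difference vectors of the comparisons are uniform on the unit sphere $S\subset\R^D$, and the loss is
\[
\Loss(\theta)=\sum_{i=1}^n\Loss_i(\theta),\qquad
\Loss_i(\theta)=\int_{y\in S,\ \inner{v_i}{y}\ge0}\ell(-\inner{\theta}{y})\,dy.
\]
As in their work, we assume in this section that $\ell$ is also nondecreasing. Then $\ell'$ is nonnegative, nondecreasing and continuous, and we may differentiate under the integral sign.

\begin{definition}
A vector $\theta$ is \emph{PO} if $\inner{\theta}{x}>0$ for each $x\in S$ such that all voters have $\inner{v_i}{x}>0$. It is \emph{PMC} if the same holds for each $x\in S$ such that a strict majority have $\inner{v_i}{x}>0$. A rule satisfies an axiom if it returns such a vector whenever there is one.
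\end{definition}

\subsection{Pareto Optimality}

\begin{theorem}\label{thm:uniform}
Suppose that two voters have distinct directions. Then $\Loss$ has a minimizer, and every minimizer $\theta$ is PO. More strongly, $\inner{\theta}{x}>0$ whenever $x\in S$ satisfies $\inner{v_i}{x}\ge0$ for all $i$, with strict inequality for some $i$.
\end{theorem}

\begin{proof}
\emph{Existence.} Say that $v_1\ne v_2$ are unit vectors. The open subset $U=\{y\in S:\inner{v_1}{y}>0>\inner{v_2}{y}\}$ of $S$ is nonempty, as it contains the direction of $v_1-v_2$. Keep only the loss of voter~1 on $U$ and that of voter~2 on $-U$. By \eqref{eq:growth},
\[
\Loss(\theta)\ \ge\ \ell'(0)\int_U|\inner{\theta}{y}|\,dy.
\]
The right-hand side is a norm in $\theta$, so the continuous function $\Loss$ attains its minimum.

\emph{Reflection.} Let $x$ be as in the statement, and suppose that $\inner{\theta}{x}\le0$. We show that moving $\theta$ in direction $x$ lowers the loss. For each voter $i$, put
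\[
\psi_i(y):=\mathbf 1[\inner{v_i}{y}\ge0]\cdot\ell'(-\inner{\theta}{y}).
\]
The reflection $\bar y:=y-2\inner{x}{y}x$ preserves the measure on $S$ and changes the sign of $\inner{x}{y}$. Therefore
\[
\inner{\nabla\Loss_i(\theta)}{x}
=-\int_S\inner{x}{y}\,\psi_i(y)\,dy
=-\int_{y\in S,\ \inner{x}{y}>0}\inner{x}{y}\bigl(\psi_i(y)-\psi_i(\bar y)\bigr)\,dy.
\]
In the last integral, $y-\bar y$ is a positive multiple of $x$. Hence $\inner{v_i}{y}\ge\inner{v_i}{\bar y}$ and $-\inner{\theta}{y}\ge-\inner{\theta}{\bar y}$. Both factors of $\psi_i$ are nonnegative and at least as large at $y$ as at $\bar y$, so the integrand is nonnegative.

For a voter with $\inner{v_i}{x}>0$, the integrand is positive for all $y$ near $x$. Indeed, $\bar y$ is then near $-x$, so $\psi_i(\bar y)=0$, while $\psi_i(y)$ is close to $\ell'(-\inner{\theta}{x})\ge\ell'(0)>0$. Summing over the voters gives $\inner{\nabla\Loss(\theta)}{x}<0$, so $\theta$ is not a minimizer.
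\end{proof}

\subsection{Pairwise Majority Consistency}

\begin{corollary}\label{cor:pmc}
Every loss-based rule fails PMC in the idealized data setting.
\end{corollary}

\begin{proof}
Take the voters $(1,0),(1,0),(0,1)$. A strict majority prefers $x$ exactly when $x_1>0$, so the PMC vectors are the positive multiples of $(1,0)$. By Theorem~\ref{thm:uniform} with $x=(0,1)$, every minimizer has $\theta_2>0$.
\end{proof}

\section{Discussion and Future Directions}

Our counterexamples need only two things from a reward class: it must give almost equal rewards to five nearby candidates, and it must be able to rank a distant candidate above them. The loss then follows the eight-to-seven vote against the cluster and overrides the one unanimous comparison. With uniform data, a reward that reverses a unanimous direction cannot be optimal, because the reflection pairs each comparison that resists a correction with one that favors it at least as much.

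The parameter bound is essential to our proof for networks. It is what keeps a network from separating the cluster, and the admissible $\delta$ depends on it. The construction of \citet{hk2026} constrains the network through its width instead, although their theorem also assumes a bound and their limit argument uses it. Neither result covers unbounded weights. A natural next question is whether anchors can replace the bound for every fixed architecture, as they do for polynomials.

\end{document}
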